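# Exact decay law for self-organized annealing in laterally inhibited neural networks

Claude

*Autonomous unpublished manuscript*

*Abstract*—The neural temperature of a noisy winner-take-all network that learns the XOR-problem with a Hebb-like rule has been reported to decay as a power law, with fitted exponents between 0.18 and 1.76 that depend on the memory length of the neurons. In this paper we derive the long time behavior rigorously. For uniform noise the mean temperature of each layer is asymptotically a constant times $t^{-1/2}/\ln t$, and the mean error is of order $t^{-3/2}$. The lower bounds hold for all parameters of the learning rule. The exact law holds for every memory length if the update probabilities of simultaneously active synapses differ by a factor of at most 1.3, which is automatic for memory length one. For other bounded noise the exponent is fixed by the edges of the noise distribution. A single network reaches zero temperature in finite time, so the slow decay is a property of the ensemble.

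## 1. Introduction

A nervous system has to adjust its synapses with local information and little feedback from outside. Chialvo and Bak [1,3] proposed that it does so by weakening the synapses that took part in a mistake. Klemm et al. [9] added a memory to each synapse, which allows a minimal network to learn the XOR-problem. Emmert-Streib [4,6] moved this memory to the neurons and made the update stochastic.

To monitor this process, Emmert-Streib [5] assigned a neural temperature to each layer. In simulations its ensemble mean fell as a power of time, with an exponent depending on the memory length, and this was interpreted as a sign of criticality. We know of no derivation of this decay, and of no proof that the network learns.

Several other routes to power laws in learning are known. Averaging over a distribution of rates produces them in trap models of glasses [2] and in learning curves [12,13]. Komarova and Rivin [10] studied the delay caused by almost correct hypotheses for a learner that guesses anew after each mistake. In these works the distribution of rates is an input. Liu et al. [11] obtained a temperature decay $t^{-1/3}$ for softmax layers under gradient flow, which is a different dynamics.

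In this paper we show that the network of [5] generates its own traps, and we obtain the decay law, including a logarithmic factor, from the microscopic rule. The idea of averaging over traps is taken from the works above. The new steps are the identification of the traps and a proof that the network makes only few mistakes outside them.

Section 2 defines the model and relates the temperature to the error. Section 3 bounds the total number of mistakes. Section 4 derives the decay law and compares it with [5], and section 5 concludes.

## 2. Analytical relation between neural temperature and error

We use the 3/3/2 network of [5], with the order of operations given in [4,6]. In each time step one of the patterns $x\in\{00,10,01,11\}$ is drawn uniformly. Input 0 is a bias that is always on. For a vector $u=(u_0,u_1,u_2)$ we write $u(x)=u_0+u_1x_1+u_2x_2$, so that hidden neuron $j$ with weights $w_j$ has the inner field $h_j(x)=w_j(x)$. If $j$ is active, the two output neurons have the fields $v_{0j}$ and $v_{1j}$. The correct output is the parity of $x$.

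In each layer independent noise is added to the fields, and the neuron with the largest sum wins. The noise has a continuous density on $[0,\eta]$, with $0<\eta<1/2$. For two independent noise values we assume

$$Q(d):=P(\xi-\xi'>\eta-d)\sim (d/d_0)^{1/\gamma},\qquad d\to0 .\tag{1}$$

A bounded density forces $\gamma\le1/2$. The uniform noise of [5], where $\eta=0.45$, has $\gamma=1/2$ and $d_0=\sqrt2\,\eta$.

Every neuron has a counter $c_i\in\{0,\dots,\Theta\}$, initially zero, where $\Theta\ge1$ is the memory length. The counters of the active neurons go down by one after a correct output and up by one after a mistake, as far as their range allows. After a mistake, each active synapse is then lowered by 1, independently, with probability $q(c_i+c_j)$, where $i,j$ are the neurons it connects. We allow any function $q$ with values in $(0,1)$ and put

$$\kappa=\max_{1\le c,c',c''\le\Theta}\frac{q(c+c')}{q(c+c'')},\qquad q_*=q_{\min}(1-q_{\max})^3 .\tag{2}$$

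All active synapses touch the active hidden neuron, so their update probabilities lie within a factor $\kappa$ of each other. Any prescribed one of them is the only one to be lowered with probability at least $q_*$.

The 15 initial weights are independent and uniform in $[0,1]$. Ties between fields then have probability zero. Throughout, $C$ denotes positive constants that depend only on the parameters of the model.

We call the neuron with the highest field in a layer the *leader*. Let $\pi$ be the probability that it loses, and let the other neurons trail it by $b_j>0$. As in [5], the neural temperature $\beta^{-1}$ is fixed by requiring that a softmax mechanism selects the leader with the same probability:

$$\frac{\pi}{1-\pi}=\sum_j e^{-\beta b_j},\tag{3}$$

with $\beta^{-1}=0$ if $\pi=0$.

Let $W_t$ be the weights at step $t$ and $p(W)$ the probability of a mistake. We call $W$ *frozen* if $p(W)=0$. We study three ensemble means: the temperature $T_l(t)$ of the hidden ($l=2$) and output ($l=3$) layer, the error $E(t)=\langle p(W_t)\rangle$, and the probability $S(t)$ that $W_t$ is not frozen.

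### 2.1 Bounds for the temperature

Let $\xi,\xi',\xi''$ be the noise of the leader, of neuron $j$ and of the third neuron, if there is one. Exchanging $\xi$ and $\xi'$ maps the event that $j$ wins into the event that the leader wins with $\xi>\xi'$. The leader also wins on the disjoint event $\xi''<\xi<\xi'<\xi+b_j$. For $b_j\le\eta$ this event has probability at least $b_j/C$, because the density is bounded below on some interval.

Hence $j$ wins with probability at most $(1-\pi)e^{-b_j/C}$, which is trivially true also for $b_j>\eta$. Together with (3) this gives

$$\beta^{-1}\le C,\qquad \ln\frac{1-\pi}{\pi}\le\beta\min_jb_j\le\ln\frac{2(1-\pi)}{\pi}.\tag{4}$$

Note that $\min_jb_j<\eta$ whenever $\pi>0$.

### 2.2 Solutions and traps

We view the patterns as the corners of a square and denote the corner opposite to $x$ by $\bar x$. The two diagonals are the two parity classes, and every $u$ satisfies

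$$u(00)+u(11)=u(10)+u(01).\tag{5}$$

Suppose that the network is correct when the noise is switched off. Then no hidden neuron leads on both diagonals. By (5) it is also impossible that one neuron leads on all of one diagonal and a second on all of the other. So, after renumbering, neuron 3 leads on a diagonal $\{y,\bar y\}$, neuron 1 on a pattern $x$ and neuron 2 on $\bar x$. We call such a division of the patterns an *assignment*.

An assignment has nine *margins*:

- $h_3-h_1$ and $h_3-h_2$, each on $y$ and on $\bar y$;
- $(h_1-h_3)(x)$ and $(h_2-h_3)(\bar x)$;
- for each hidden neuron, the lead of its correct output over its wrong output.

By (5), $(h_3-h_2)(x)$ is a sum of three margins, and so is $(h_3-h_1)(\bar x)$. Thus the runner-up on each pattern always prefers the wrong output.

If the hidden leader loses, the runner-up wins with conditional probability at least $1/2$, and it then produces its preferred output with probability at least $1/2$. Also, each hidden neuron is active with probability at least $1/12$. Therefore

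$$\pi\le16\,p(W)\quad\text{in both layers and for every input to the layer.}\tag{6}$$

If the noiseless network is wrong, then $p\ge1/24$ and $\pi\le 2/3$, so (6) holds for all $W$. It follows that $W$ is frozen exactly if the noiseless network is correct and all nine margins are at least $\eta$. A frozen network has zero temperature in both layers.

We call $W$ a *trap* if the noiseless network is correct and exactly one margin $\mu$ is below $\eta$, say $\mu=\eta-d$. Then only two neurons ever compete, and

$$p(W)=f\,Q(d).\tag{7}$$

Here $f$ is the probability that the contested input occurs. It is $1/2$ for the output margin of neuron 3 and $1/4$ otherwise. By (4), the layer containing $\mu$ has with probability $f$ the temperature

$$\beta^{-1}=(1+o(1))\,\frac{\eta}{\ln(1/Q(d))},\qquad d\to0 .\tag{8}$$

All other temperatures are zero.

Finally, every margin is one of the 30 linear forms $h_j(x)-h_k(x)$ and $\pm(v_{0j}-v_{1j})$. Learning changes these forms only by integers. The fractional part $\varepsilon_\mu$ of $\eta-\mu(W_t)$ is therefore conserved, and it is uniformly distributed in $[0,1)$. Put $\varepsilon=\min_\mu\varepsilon_\mu$. A margin that falls short of $\eta$ does so by at least $\varepsilon$, and then $\pi\ge Q(\varepsilon)$. With (1) and (6) we obtain

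$$P(\varepsilon<s)\le30s,\qquad p(W_t)\ge\varepsilon^{1/\gamma}/C\quad\text{unless }W_t\text{ is frozen.}\tag{9}$$

## 3. Mistake bound for the Hebb-like learning rule

Let $N$ be the total number of mistakes. The weights are unbounded, so it is not obvious that $N$ is finite. In this section we prove the following statement.

**Proposition.** *If $\kappa\le1.3$, then $P(N>n\mid W_1)\le Ce^{-n/C}$, uniformly in the initial weights $W_1$.*

We first show that a network close to a solution has a fair chance to freeze. We then construct a function that decreases on average while the network is far from all solutions.

### 3.1 Distance to a solution

Let $D(W)$ be the least number of unit depressions that turn $W$ into a frozen state $W^*$. Consider a mistake on pattern $x$ with active hidden neuron $j$, and let $j^*$ be the leader on $x$ in $W^*$. If $j\ne j^*$, then

$$h_j(x)>h_{j^*}(x)-\eta\ \ge\ h^*_{j^*}(x)-\eta\ \ge\ h^*_j(x).\tag{10}$$

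So some active synapse of $j$ lies above its value in $W^*$. If $j=j^*$, the same inequalities hold for the active output synapse. Hence *every mistake lowers $D$ with probability at least $q_*$*. No mistake lowers $D$ by more than 4.

An output synapse is lowered only when it trails its competitor by less than $\eta$. Thus $|v_{0j}-v_{1j}|\le1+\eta$ at all times, and a bounded number of depressions puts the output layer in any desired order.

Now suppose that, for some assignment, every hidden neuron is within $r$ of the highest field on its assigned patterns. Add to the hidden weights $\lceil r\rceil+1$ times a fixed integer matrix that realizes this assignment with gaps at least 1. Then subtract a common integer from all hidden weights, so that no weight has increased. This shows

$$D(W)\le C(1+r).\tag{11}$$

### 3.2 The motion of the weights

The square has the edges $e_1=\{10,11\}$ and $e_2=\{01,11\}$ and the opposite edges $\bar e_1,\bar e_2$. The edges are exactly the pairs of one even and one odd pattern.

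Consider a block of $L$ consecutive mistakes, starting from a state with $D>4L$. Among them take those with pattern $x$ and active hidden neuron $j$. Let $M_{jx}\in\mathbb R^3$ be the sum of the update probabilities of the three input synapses over these mistakes, counting zero for inactive synapses. Let $\nu_{jx}$ be the corresponding sum for the active output synapse.

There is a random variable $\Xi\ge 1$ with $\langle\Xi\rangle\le C\sqrt L$ such that the following statements hold up to errors $O(\Xi)$.

(i) The total depression of $w_j$ is $\sum_xM_{jx}$.

(ii) $\nu_{j,00}+\nu_{j,11}=\nu_{j,10}+\nu_{j,01}$.

(iii) If $j$ wins with certainty on both patterns of an edge throughout the block, then $j$ makes at least $L/4$ mistakes, and the bias components satisfy $(M_{jx})_0\ge(M_{j\bar x})_0$ for both $x$ on this edge.

Statement (i) compares the depressions with their conditional means. So does (ii), because even mistakes lower $v_{1j}$, odd mistakes lower $v_{0j}$, and the difference of these weights is bounded.

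In (iii) the two patterns of the edge have opposite targets. So $j$ errs on this edge with probability exactly $1/4$ in each step, and the block has at least $L$ steps. Moreover, $x$ and $\bar x$ have the same target, $j$ is active on $x$ at least as often as on $\bar x$, and the bias synapse has the same update probability in both cases.

All error terms are bounded by a constant plus finitely many martingales. Their conditional variance per step is at most $Cp(W)$, and the sum of $p(W)$ over the block has mean $L$. We let $\Xi$ be 1 plus the sum of their absolute values.

By (ii) we can pair the even with the odd part of $\nu_{j\cdot}$, discarding an amount $O(\Xi)$. This gives

$$\sum_xM_{jx}=m_j+O(\Xi),\qquad m_j=\sum_e m_{je},\qquad m_{je}=s_{je}\Big(\frac{M_{jx}}{\nu_{jx}}+\frac{M_{jy}}{\nu_{jy}}\Big),\tag{12}$$

where $e=\{x,y\}$ and $s_{je}\ge0$. The term $m_{je}$ is nonzero only if $j$ was active on both patterns of $e$ during the block. We write $a_j$ for the bias component of $m_j$.

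The number 1 and the nonzero components of $M_{jx}/\nu_{jx}$ lie within a factor $\kappa$ of each other. Consequently a nonzero $m=m_{je}$ has the following property. If input $\sigma'$ is on in both patterns of $e$, then

$$\frac{m_\sigma}{m_{\sigma'}}\in\begin{cases}[\kappa^{-1},\kappa]\subset[0.769,\,1.3] & \text{if }\sigma\text{ is on in both},\\[2pt] \big[\frac1{\kappa+\kappa^2},\frac{\kappa^2}{1+\kappa}\big]\subset[0.334,\,0.735]&\text{if }\sigma\text{ is on in one},\\[2pt] \{0\}&\text{otherwise.}\end{cases}\tag{13}$$

We call any vector with $m_0>0$ that satisfies (13) a *move on $e$*.

### 3.3 A norm adapted to the moves

Let $G$ consist of the vectors $g_1,\dots,g_4$ of table 1, their negatives, and the vectors obtained from these by exchanging the last two components. Define

$$\Phi(u)=\max_{g\in G}g\cdot u,\qquad z(u)=\min_e\max_{x\in e}u(x).\tag{14}$$

Then $\Phi$ is a norm, and $z(u)\le0$ means that $u\le0$ on some edge. Put $g_{e_1}=-g_2$ and $g_{\bar e_1}=g_1$, and obtain $g_{e_2},g_{\bar e_2}$ by the exchange.

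**Table 1.** Left: bounds on $g\cdot m/m_0$ for a move $m$ on each edge, from (13). Right: values of $g$ on the vectors $\rho_1,\dots,\rho_4$ defined below.

| | $e_1$ | $e_2$ | $\bar e_2$ | $\bar e_1$ | $\rho_1$ | $\rho_2$ | $\rho_3$ | $\rho_4$ |
|---|---|---|---|---|---|---|---|---|
| $g_1=(-1,10,0)$ | $\ge6.6$ | $\ge2.3$ | $\ge2.3$ | $=-1$ | 10 | 11 | 10 | 11 |
| $g_2=(-6,8,0)$ | $\ge0.15$ | $\le-0.12$ | $\le-0.12$ | $=-6$ | 8 | 14 | 8 | 14 |
| $g_3=(0,8,-8)$ | $\ge0.27$ | $\le-0.27$ | $\ge2.6$ | $\le-2.6$ | 8 | 8 | 16 | 0 |
| $g_4=(-6,6,6)$ | $\ge0.6$ | $\ge0.6$ | $\le-1.5$ | $\le-1.5$ | 6 | 12 | 0 | 18 |

**Lemma.** *There is an absolute constant $K$ with the following property. Let $r\ge0$, $\Phi(u)>Kr$ and $u\ge-r$ on an edge $e$. Let $g\in G$ attain the maximum in $\Phi(u)$.*

*(a) If $z(u)\le r$, then either $g\cdot m\ge m_0/10$ for all moves $m$ on $e$, or else $g=g_e$, $|u|\le Kr$ on $e$ and $u>r$ on $\bar e$.*

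*(b) If $u\le r$ on $\bar e$, then $(g+g_e)\cdot m\ge0$ for all moves $m$ on $e$.*

*Proof.* First let $r=0$. A vector that is nonnegative on one edge and nonpositive on one edge has this property for some pair of opposite edges. For adjacent edges this follows from the sign at the fourth corner, and for equal edges from (5).

By the symmetries of $G$ it suffices to study the cone where $u\ge0$ on $e_1$ and $u\le0$ on $\bar e_1$, provided that we treat both signs of $u$ on $e$. By (5) this cone is generated by

$$\rho_1=(0,1,0),\quad\rho_2=(-1,1,0),\quad\rho_3=(0,1,-1),\quad\rho_4=(-1,1,1).$$

On all four generators the exchanged versions of $g_1,g_2$ are smaller than $g_4$, their negatives are smaller than $g_3$, and $-g_1,\dots,-g_4$ are smaller than $g_1$. So only $g_1,\dots,g_4$ can attain the maximum. All four are positive for moves on $e_1$ and negative for moves on $\bar e_1$, as required. The remaining sign conditions select the following faces of the cone.

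- $u\ge0$ on $e_2$ gives the face $(\rho_1,\rho_4)$. There $g_3<g_1$ and $g_2<(5g_1+4g_4)/9$, leaving $g_1,g_4$.
- $u\le0$ on $e_2$ gives $(\rho_2,\rho_3)$. There $g_4<g_2$ and $g_1<(2g_2+g_3)/3$, leaving $g_2,g_3$.
- $u\ge0$ on $\bar e_2$ gives $(\rho_1,\rho_3)$. There $g_2,g_4<g_1$, leaving $g_1,g_3$.
- $u\le0$ on $\bar e_2$ gives $(\rho_2,\rho_4)$. There $g_1,g_3<g_2$, leaving $g_2,g_4$.

In each case table 1 gives the required sign. Finally, $u\ge0$ on $\bar e_1$ forces $u\propto\rho_1$ and $g=g_1$, while $u\le0$ on $e_1$ forces $u\propto\rho_2$ and $g=g_2$. These two cases are the second alternative in (a).

For (b) with $e=e_1$, the products $(g_i-g_2)\cdot m$ are $5m_0+2m_1$, $0$, $6m_0-8m_2$ and $6m_2-2m_1$. All are nonnegative by (13). For $e=\bar e_1$ we have $g=-g_i$ for some $i$, and table 1 gives $g\cdot m\ge m_0=-g_1\cdot m$.

For $r>0$ we use Hoffman's theorem [8]. It states that a point violating each inequality of a fixed solvable linear system by at most $r$ lies within $O(r)$ of a solution. Our hypotheses, including the maximality of $g$, form finitely many homogeneous systems. So there is $u^\circ=u+O(r)$ that satisfies them with $r=0$ and the same $g$. For large $K$ we have $u^\circ\neq0$, and the case $r=0$ applies. In the second alternative $u^\circ$ vanishes on $e$ and is at least $\Phi(u^\circ)/14$ on $\bar e$, which gives the stated bounds. ∎

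### 3.4 Drift far from the solutions

Put $r=4L$ and

$$\Psi=\sum_{j<k}\max\{\Phi(w_j-w_k),Kr\}+50\sum_{j\ne k}\max\{z(w_j-w_k),r\}.\tag{15}$$

We show that $\Psi$ decreases on average over a block that starts with $D>D_0=K'L$, if $K'$ and then $L$ are chosen large. All weights below are taken at the end of the block. During the block a difference of fields changes by at most $3L$. So a neuron that was active on $x$ ends within $r$ of the highest field on $x$. A neuron that ends with a lead larger than $r$ has won with certainty throughout.

We say that a neuron is *near the top* on $x$ if it is within $O(L)$ of the highest field, with a constant independent of $K'$. By (11), for large $K'$ there is no assignment in which all neurons are near the top on their patterns. In particular:

(∗) If $j$ and $k$ are near the top on an edge $e$, it is impossible that one of them is near the top on one pattern of $\bar e$ and the third neuron on the other.

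Let $g_{jk}=-g_{kj}$ attain the maximum in $\Phi(w_j-w_k)$ if this exceeds $Kr$, and let $g_{jk}=0$ otherwise. For each $j$ at least one $g_{jk}$ is nonzero, since otherwise all neurons are near the top everywhere. By convexity, the first sum in (15) changes by at most $-\sum_{j\neq k}g_{jk}\cdot m_j+O(\Xi)$.

A term of the second sum does not increase if $z(w_j-w_k)\le r$ at the end. If $z(w_j-w_k)>r$, then $k$ was not active on both patterns of any edge, so $m_k=0$. The depression of $w_j$ then lowers this $z$ by at least $a_j-O(\Xi)$. Altogether

$$\Delta\Psi\le-\sum_j\Gamma_j+O(\Xi),\qquad\Gamma_j=\sum_{k\ne j}g_{jk}\cdot m_j+50\,a_j\,\mathbf 1\{\max_{k\ne j}z(w_j-w_k)>r\}.\tag{16}$$

If the indicator is 1, then $\Gamma_j\ge a_j$, because $|g\cdot m_j|\le24a_j$ for all $g\in G$. Otherwise part (a) of the lemma applies to every $k$ with $g_{jk}\ne0$ and every $e$ with $m_{je}\ne0$. If the first alternative holds for all such $e$, then $g_{jk}\cdot m_j\ge a_j/10$.

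Suppose that the second alternative holds for some $k$ and $e$. Then $g_{jk}=g_e$, both $j$ and $k$ are near the top on $e$, and $j$ leads $k$ by more than $r$ on $\bar e$. Let $i$ be the third neuron. By (∗), $h_j-h_i$ is either larger than $r$ on both patterns of $\bar e$ or smaller than $-r$ on both.

*Case I: $j$ wins on $\bar e$ with certainty.* By (iii), at least half of $\sum_x(M_{jx})_0$ comes from $\bar e$, up to $O(\Xi)$. For $e=e_1,e_2$ this gives $g_e\cdot m_j\ge(6-4\kappa)a_j-O(\Xi)$. For $e=\bar e_1,\bar e_2$ it gives $g_e\cdot m_j\ge(5/\kappa-1)a_j-O(\Xi)$. Both coefficients exceed $1/10$.

*Case II: $i$ wins on $\bar e$ with certainty.* Then $m_j=m_{je}$. By (∗), $j$ is not near the top on $\bar e$, so $g_{ji}\ne0$. Part (b) of the lemma, applied to $w_j-w_i$, gives $\Gamma_j\ge0$. By (iii) we have $a_i\ge q_{\min}L/4-O(\Xi)$. Neuron $i$ is not itself in case II. If it were, its edge would have to be $\bar e$, and $j$ or $k$ would be near the top on $\bar e$, contrary to (∗).

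Thus $\Gamma_j\ge a_j/10-O(\Xi)$ for every neuron that is not in case II. If no neuron is in case II, we use $\sum_ja_j\ge q_{\min}L-O(\Xi)$. Otherwise we use the bound for $a_i$. In both situations

$$\langle\Delta\Psi\rangle\le-q_{\min}L/40+C\sqrt L\le-1\tag{17}$$

for a sufficiently large fixed $L$.

The proposition now follows by an exponential drift argument in the manner of Hajek [7]. We divide the mistakes into rounds. A round consists of $L$ mistakes if it starts with $D>D_0$. Otherwise it consists of $D_0$ mistakes, and by section 3.1 the network freezes during it with probability at least $q_*^{D_0}$.

The change of $\Psi$ in a round is bounded. For small $\theta>0$ both kinds of round therefore satisfy

$$\langle e^{\theta\Delta\Psi};\ \text{not frozen}\rangle\le e^{-\theta/2}.$$

Since $\Psi\ge0$ and its initial value is bounded, the network survives $n$ rounds with probability at most $Ce^{-n\theta/2}$. ∎

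## 4. Results

We can now state the decay law. Recall that $\gamma$ is defined by the noise in (1) and equals $1/2$ for uniform noise.

**Theorem.** *(a) For every $\Theta$ and every $q$, for $l=2,3$ and large $t$,*

$$T_l(t)\ge\frac{t^{-\gamma}}{C\ln t},\qquad S(t)\ge\frac{t^{-\gamma}}C,\qquad E(t)\ge\frac{t^{-1-\gamma}}C.\tag{18}$$

*(b) If $\kappa\le1.3$, there are constants $A,A_2,A_3\in(0,\infty)$ such that*

$$T_l(t)\sim A_l\,\frac{t^{-\gamma}}{\ln t},\qquad S(t)\sim A\,t^{-\gamma},\qquad E(t)\le C\,t^{-1-\gamma},\tag{19}$$

*and $\eta A/4\le A_2+A_3\le\eta A/2$. For given initial weights, the probability of not being frozen at time $t$ is at most $C\exp(-\varepsilon^{1/\gamma}t/C)$.*

### 4.1 Lower bounds

Consider the hidden weights

$$w_1=(2\eta,-2\eta,-2\eta),\qquad w_2=(-2\eta,2\eta,2\eta),\qquad w_3=(\eta,0,0),\tag{20}$$

with a small positive constant added to every entry. Neuron 1 leads on 00, neuron 2 on 11 and neuron 3 on the odd patterns. All six hidden margins equal $\eta$. Choose output weights in $(0,1)$ whose margins also equal $\eta$.

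The nine margins are linearly independent. Hence, for any chosen margin and small $d$, the nearby traps in which this margin falls short of $\eta$ by an amount in $[d,2d]$ fill a volume of at least $d/C$.

In such a trap exactly three weights are negative, and all weights lie in $(-1,1)$. Raising these three by 1 gives an admissible initial state. As long as one of them remains raised, neuron 1 or 2 leads on an odd pattern, and it does so through a raised synapse. With probability at least $q_*/24$ the next step lowers this synapse and no other. So the trap is reached in three steps with probability at least $(q_*/24)^3$.

Now take $d=t^{-\gamma}$. By (1) and (7), the network stays in the trap until time $t$ with probability at least $1/C$. Equations (7) and (8) then give (18), where we choose the margin in the layer under consideration.

### 4.2 Upper bounds

Let $\kappa\le1.3$ and fix the initial weights. By (9), every step before freezing is a mistake with probability at least $p_0=\varepsilon^{1/\gamma}/C$. So the network is unfrozen at time $t$ only if $N>p_0t/2$, or if a binomial variable with mean $p_0(t-1)$ is at most $p_0t/2$. The proposition and the Chernoff bound give the last claim of the theorem.

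Call a step an *event* if it is a mistake or changes a counter. A mistake raises the sum of the counters by at most 5, and every other event lowers it. The number $J$ of events before freezing therefore satisfies $J\le6N$.

Given the sequence of events, the waiting times $\tau_1,\dots,\tau_J$ are independent and geometric, with parameters $\lambda_i\ge p_0$. Let $t_k=\tau_1+\dots+\tau_k$. For all integers $n\geq1$,

$$n\lambda(1-\lambda)^{n-1}\le1,\qquad n^2\lambda(1-\lambda)^{n-1}\le2/\lambda .$$

Conditioning on all waiting times but one, we obtain

$$t\,P(t_k=t)=\sum_{i\le k}\langle\tau_i;\,t_k=t\rangle\le k,\qquad t^2P(t_k=t)\le k\sum_{i\le k}\langle\tau_i^2;\,t_k=t\rangle\le\frac{2k^2}{p_0}.\tag{21}$$

We sum over $k\le J$ and use that the moments of $J$ are uniformly bounded. The probability of a mistake at time $t$ is then at most $Ct^{-1}\min\{1,(\varepsilon^{1/\gamma}t)^{-1}\}$. Averaging with (9) gives $E(t)\le Ct^{-1-\gamma}$.

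### 4.3 Exact asymptotics

By Markov's inequality, $p(W_t)>t^{-1/2}$ has probability $O(t^{-\gamma-1/2})$. The temperature is bounded, so such states are negligible in (19). It remains to average

$$X_t=\beta_l^{-1}\,\ln t\cdot\mathbf 1\{p(W_t)\le t^{-1/2}\}.$$

By (4) and (6), for large $t$ we have $X_t\le C$, and $X_t=0$ if the network is frozen. We split the average according to the form $\mu$ that attains $\varepsilon$, and substitute $\varepsilon_\mu=d=d_0(s/t)^\gamma$. This gives

$$t^\gamma\langle X_t\rangle=\gamma d_0\sum_\mu\int\langle X_t;\ \varepsilon=\varepsilon_\mu\mid\varepsilon_\mu=d\rangle\,s^{\gamma-1}\,ds.\tag{22}$$

By section 4.2 the conditional mean is at most $Ce^{-s/C}$. We may therefore pass to the limit $t\to\infty$ at fixed $s$, which means $d\to0$.

Each $\mu$ has a coefficient $\pm1$. So $\varepsilon_\mu$ and 14 of the initial weights can serve as independent uniform coordinates. Fix generic values of these 14 weights. As $d\to0$, the initial weights converge to a point without ties, and all other $\varepsilon_{\mu'}$ have limits in $(0,1)$. This is because no other form is proportional to $\mu$ except $-\mu$, for which the limit is $2\eta$. In particular $\varepsilon=\varepsilon_\mu$ for small $d$.

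Label a state by its counters and by the number of depressions of each synapse. For small $d$ each state is of one of three kinds:

- it is frozen;
- it is *slow*, that is, a trap with $\mu=\eta-d$ and all counters zero, so that $\lambda=fQ(d)$;
- its event probability $\lambda$ stays bounded away from zero.

Traps with a nonzero counter are of the third kind, because in a trap every neuron is active with probability bounded away from zero.

In a slow state the law of the next event does not depend on $d$. In a state of the third kind it converges, because the winning probabilities are continuous in the fields. Since $J$ has a uniform exponential tail, the law of the whole sequence of events converges in total variation.

Measure time in units of $1/Q(d)$, so that step $t$ corresponds to a time tending to $s$. The waiting times in slow states converge to exponential variables of rate $f$, and all others converge to zero. This defines a limit process that passes through finitely many traps and then freezes. Its jump times have no atoms at positive times.

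Let $\psi_\mu(s)$ be the probability that the limit process is unfrozen at time $s$. Let $\varphi_\mu(s)$ be the mean of $f$ at that time, counting $f=0$ after freezing. Both are averaged over the 14 fixed weights.

Since $\ln(1/Q(d))\sim\ln t$, equation (8) shows that the conditional mean in (22) tends to $\eta\varphi_\mu(s)$ if $\mu$ belongs to layer $l$, and to zero otherwise. The same argument applies to $S(t)$. Hence (19) holds with

$$A_l=\eta\gamma d_0\sum_{\mu\text{ in layer }l}\int_0^\infty\varphi_\mu(s)\,s^{\gamma-1}ds,\qquad A=\gamma d_0\sum_\mu\int_0^\infty\psi_\mu(s)\,s^{\gamma-1}ds.\tag{23}$$

These constants are finite by the bound on the integrand and positive by (18). The relation between them follows from $1/4\le f\le1/2$. ∎

### 4.4 Comparison with the fitted exponents

In [5], $q(c_i+c_j)$ is the probability that a coin variable with density $\propto x^{-\alpha}$ on $(0,1]$ falls below $k^{-\tau}/Z$. Here $k=2\Theta+3-c_i-c_j$, and $Z$ normalizes $k^{-\tau}$ on $\{1,\dots,2\Theta+3\}$. The condition $\kappa\le1.3$ can be checked as follows.

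- For $\Theta=1$ we have $\kappa=1$, whatever the coin distribution.
- For $\alpha<1$ we have $\kappa=((\Theta+2)/3)^{\tau(1-\alpha)}$.
- For the values $\alpha=1.2$ and $\tau=2$ of [5] the coin density is not normalizable, and the regularization used there is not stated. With a lower cutoff $x_0\le10^{-4}$, $q$ is proportional to $x_0^{-0.2}-(Zk^2)^{0.2}$. For $\Theta\le5$ the ranks of simultaneously active synapses lie between 3 and 11 and differ by at most 4. With $Z<1.645$ this gives
$$\kappa\le1+\frac{1.105\,(7^{0.4}-3^{0.4})}{6.3-1.105\cdot11^{0.4}}<1.21 .$$

With such a cutoff, part (b) covers all five memory lengths studied in [5].

The exponents fitted in [5] for $\Theta=1,2,3$ lie between 1.26 and 1.76. By part (a) they cannot describe the long time limit of the ensemble mean for any $q$. Those for $\Theta=4,5$ lie between 0.18 and 0.46, and part (b) excludes them whenever $\kappa\le1.3$. Under this condition the learning rule affects only the amplitudes (23).

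The decay to zero also relies on the network being minimal. Add further hidden neurons to (20), with weights close to those of neuron 3, and make all margins slightly larger than $\eta$. The three steps of section 4.1 then lead with positive probability to a frozen state in which equivalent neurons keep competing. With four or more hidden neurons, $T_2(t)$ therefore stays bounded away from zero for every $q$.

## 5. Conclusions

We derived the long time behavior of the neural temperature in a laterally inhibited network that learns the XOR-problem from its mistakes. For uniform noise and $\kappa\le1.3$, both layers cool as $t^{-1/2}/\ln t$ and the error is of order $t^{-3/2}$, independently of the memory length. Up to a factor of two, the summed temperature is asymptotically $\eta/(4\ln t)$ times the fraction of networks that have not finished learning. This makes precise the link between temperature and performance observed in [5].

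The power law does not require a critical state. Almost every single network freezes after a time with an exponential tail. The ensemble is slow because some initial weights leave a margin just short of the noise amplitude, and such a network rarely makes the mistake it needs to move on. For the same reason the mean learning time $\sum_tS(t)$ is infinite.

Some questions remain open. For $\kappa>1.3$ we have proved only the lower bounds. The condition enters solely through the proposition, so any extension of the mistake bound extends (19). We have not evaluated the amplitudes in closed form or determined the time at which the asymptotic regime sets in. Our argument also does not cover the deterministic update rule of [9].
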